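# Müger's theorem on Frobenius algebras, directly from the axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müger proved that a Frobenius algebra $Q$ in a tensor category, subject to a separability condition, has the form $J\bar J$ for two-sided dual 1-cells in an explicit bicategory. We give a short, self-contained proof of the full theorem. We realize $J$ and $\bar J$ as functors in such a way that the eight equations to be checked are, verbatim, the eight Frobenius algebra axioms. The proof uses no relative tensor products, no self-duality of $Q$, and no passage between modules and comodules. It also identifies the exact hypothesis under which Müger's construction is a bicategory.

## 1. The theorem

Let $\mathcal A$ be a small strict monoidal category. Juxtaposition denotes tensor product or horizontal composition, and binds more tightly than $\circ$. An object or 1-cell also stands for its identity.

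A *Frobenius algebra* is an object $Q$ with morphisms $m:QQ\to Q$, $u:1\to Q$, $\Delta:Q\to QQ$ and $\varepsilon:Q\to 1$ (Müger's $w',v,w,v'$) such that

$$
\begin{array}{llll}
\text{(F1)} & m\circ mQ=m\circ Qm, \qquad & \text{(F5)} & m\circ uQ=Q,\\
\text{(F2)} & \Delta\circ m=Qm\circ \Delta Q, & \text{(F6)} & m\circ Qu=Q,\\
\text{(F3)} & \Delta\circ m=mQ\circ Q\Delta, & \text{(F7)} & \varepsilon Q\circ\Delta=Q,\\
\text{(F4)} & \Delta Q\circ\Delta=Q\Delta\circ\Delta, & \text{(F8)} & Q\varepsilon\circ\Delta=Q.
\end{array}
$$

Müger [M, Proposition 3.8] defines the following data $\mathcal E_0$. We use only his definitions and assume none of their properties.

There are two objects, $A$ and $B$. To treat all cases at once, let a subscript $B$ leave a symbol unchanged and a subscript $A$ make it trivial. Thus $Q_B=Q$, $m_B=m$, $Q_A=1$, $m_A=\mathrm{id}_1$, and so on.

For $a,b\in\{A,B\}$ there is one 1-cell $[X]:a\to b$ for each object $X$ of $\mathcal A$. Its composite with $[X']:b\to c$ is $[X'][X]=[X'Q_bX]$. A 2-cell $s:[X]\to[Y]$ is a morphism $s:XQ_a\to Q_bY$ of $\mathcal A$. Its vertical composite with $t:[Y]\to[Z]$ and its horizontal composite with $s':[X']\to[Y']$ are

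$$
t\bullet s=m_bZ\circ Q_bt\circ sQ_a\circ X\Delta_a, \tag{1}
$$

$$
s'\times s=Q_cY'm_bY\circ s'Q_bs\circ X'\Delta_bXQ_a. \tag{2}
$$

Let $\mathrm{Kar}$ denote local idempotent completion. Its 1-cells are pairs $(F,p)$ with $p:F\to F$ idempotent, composed componentwise. Its 2-cells $(F,p)\to(G,q)$ are the 2-cells $\alpha:F\to G$ with $\alpha=q\circ\alpha\circ p$. We write $F$ for $(F,\mathrm{id})$, and put $\mathcal E=\mathrm{Kar}(\mathcal E_0)$.

Müger assumes one of the following.

* **(a)** $m\circ\Delta=\mathrm{id}_Q$. In this case put $\lambda=\mathrm{id}_1$.
* **(b)** $m\circ\Delta=\lambda\,\mathrm{id}_Q$ with $\lambda\in\mathrm{End}(1)$ invertible, and $zf=fz$ for all $z\in\mathrm{End}(1)$ and all morphisms $f$.

Either implies the hypothesis of the following statement, which therefore contains his main theorem [M, Theorem 3.11].

**Theorem.** *Suppose $m\circ\Delta$ is invertible. Then $\mathcal E$ is a bicategory with the following properties.*

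1. *Its objects are $A$ and $B$.*
2. *There is a fully faithful tensor functor $I:\mathcal A\to\mathcal E(A,A)$, and every object of $\mathcal E(A,A)$ is a retract of some $I(X)$. Thus $I$ is an equivalence if idempotents split in $\mathcal A$.*
3. *There are 1-cells $J:B\to A$ and $\bar J:A\to B$ with $J\bar J=I(Q)$.*
4. *They are two-sided duals: there are 2-cells $e:1_A\to J\bar J$, $d:\bar JJ\to1_B$ and $e':1_B\to\bar JJ$, $d':J\bar J\to1_A$ satisfying the four triangle identities.*
5. *With unit constraints understood, $I(u,\varepsilon,m,\Delta)=(e,\ d',\ Jd\bar J,\ Je'\bar J)$. In cases (a) and (b), $d\circ e'=\lambda\,\mathrm{id}_{1_B}$.*
6. *If $\mathcal A$ is preadditive, or linear over a field, so is $\mathcal E$.*
7. *If $\mathcal A$ has direct sums, then $\mathcal E$ has direct sums of 1-cells.*

*Isomorphic Frobenius algebras give isomorphic bicategories.*

## 2. Previous proofs, and what is new

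Three approaches are known.

**Direct verification.** Müger [M] checks the bicategory axioms from (1) and (2). He then constructs unit constraints at $B$ and verifies the dualities diagrammatically, leaving several cases to the reader.

**Bimodules.** One can use the bicategory of bimodules over $1$ and $Q$. This is sketched in [M, Remark 3.18] and developed by Yamagami [Y]. It underlies the completions of Carqueville–Runkel [CR], Douglas–Reutter [DR] and Gaiotto–Johnson-Freyd [GJ]. The duality is easy once that bicategory exists. The work lies in constructing $\otimes_Q$, the induced actions, and coherent associators and unitors.

**Eilenberg–Moore objects.** Street [S] showed that the free–forgetful adjunction of a Frobenius monad is two-sided. Lauda [L] used adjoint monads and completion under Eilenberg–Moore objects to realize every Frobenius algebra by a two-sided adjunction, with no separability hypothesis. The completion can be replaced by the 2-category of module categories [P, O], and this gives the shortest earlier route I know to a two-sided dual. That route must still build a coaction on each module from the copairing $\Delta\circ u$. It must then prove that this coaction is linear, natural and counital, and equals $\Delta$ on free modules. It does not itself treat $\mathcal E$.

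**What is new** is the following proof of the whole theorem.

* We take free objects and require morphisms to commute with *both* $m$ and $\Delta$. Both adjunctions are then given by the structure maps themselves, so no consequence of the axioms has to be derived (§3).
* We show that (1) and (2) are the two compositions of natural transformations. Their associativity and interchange laws follow without verification (§4).
* We obtain the unit at $B$ as an isomorphic copy of an identity functor, which makes its coherence automatic (§5).

The ingredients have precedents. Representing $\mathcal A$ by its module endofunctors is the standard Cayley argument; compare [P, O]. Our category $\mathcal B$ consists of the free objects among Wisbauer's Frobenius bimodules [W, §3]. It is isomorphic to the Kleisli category, whose relevance Müger noted [M, Remark 3.9], but the proof never needs that isomorphism. The idempotent defining the unit is Müger's. No result from these papers is used.

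## 3. The two-sided dual

Consider small categories with a strictly associative and unital right action $(f,g)\mapsto f\cdot g$ of $\mathcal A$. Call a functor $F$ *equivariant* if $F(f\cdot g)=F(f)\cdot g$. Call a natural transformation $\alpha$ between such functors *equivariant* if $\alpha_{M\cdot X}=\alpha_M\cdot X$. These conditions hold for identities and are preserved by all compositions, so they define a strict 2-category.

When $\mathcal A$ acts on itself, equivariance says that $F(g)=F(1)g$ and $\alpha_X=\alpha_1X$. Hence $X\mapsto X\otimes-$ is an isomorphism of strict monoidal categories from $\mathcal A$ onto its equivariant endofunctors. We identify the two.

Let $\mathcal B$ have one object $\bar X$ for each object $X$ of $\mathcal A$. A morphism $\bar X\to\bar Y$ is a morphism $f:QX\to QY$ of $\mathcal A$ satisfying

$$
\text{(L)}\quad f\circ mX=mY\circ Qf,
\qquad\qquad
\text{(C)}\quad \Delta Y\circ f=Qf\circ\Delta X .
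$$

These conditions hold for identities. They are preserved by composition, by inversion, and by tensoring on the right with any morphism. So $\mathcal B$ is a category with the action $\bar X\cdot Z=\overline{XZ}$, $f\cdot g=fg$.

Let $\mathcal K$ be the strict 2-category with objects $A=\mathcal A$ and $B=\mathcal B$, equivariant functors, and equivariant natural transformations. It contains the 1-cells

$$
J:\mathcal B\to\mathcal A,\quad \bar X\mapsto QX,\ \ f\mapsto f;
\qquad\qquad
\bar J:\mathcal A\to\mathcal B,\quad X\mapsto\bar X,\ \ g\mapsto Qg .
$$

We have $J\bar J=Q$, so $u$ and $\varepsilon$ are 2-cells $1\to J\bar J$ and $J\bar J\to1$.

**Proposition 1.** *For any Frobenius algebra, the components $\mu_{\bar X}=mX$ and $\delta_{\bar X}=\Delta X$ define 2-cells $\mu:\bar JJ\to\mathrm{Id}_{\mathcal B}$ and $\delta:\mathrm{Id}_{\mathcal B}\to\bar JJ$ of $\mathcal K$. The pairs $(u,\mu)$ and $(\delta,\varepsilon)$ are adjunctions $\bar J\dashv J$ and $J\dashv\bar J$. Moreover $J\mu\bar J=m$ and $J\delta\bar J=\Delta$.*

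*Proof.* Naturality of $\mu$ is condition (L), and naturality of $\delta$ is condition (C). Equivariance and the last sentence are read off from the components. Eight requirements remain, and each is one axiom tensored on the right with $X$.

| Requirement | Axiom | Requirement | Axiom |
|---|---|---|---|
| $mX$ satisfies (L) | (F1) | $J\mu\circ uJ=J$ | (F5) |
| $mX$ satisfies (C) | (F2) | $\mu\bar J\circ\bar Ju=\bar J$ | (F6) |
| $\Delta X$ satisfies (L) | (F3) | $\varepsilon J\circ J\delta=J$ | (F7) |
| $\Delta X$ satisfies (C) | (F4) | $\bar J\varepsilon\circ\delta\bar J=\bar J$ | (F8) |

∎

This already realizes every Frobenius algebra by a two-sided dual, in a strict 2-category with $\mathcal K(A,A)=\mathcal A$. It remains to transfer the result to Müger's particular bicategory.

## 4. Müger's formulas

Following the subscript convention, let $J_A$, $\bar J_A$, $\mu_A$ and $\delta_A$ be identities. To $[X]:a\to b$ assign the functor $R[X]=\bar J_bXJ_a$. Since $J_b\bar J_b=Q_b$, the assignment $R$ preserves composition of 1-cells.

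For a 2-cell $\alpha:R[X]\to R[Y]$ of $\mathcal K$, define morphisms of $\mathcal A$ by

$$
|\alpha|=J_b\,\alpha\,\bar J_a:\ Q_bXQ_a\to Q_bYQ_a,
\qquad
\alpha^\flat=Q_bY\varepsilon_a\circ|\alpha|\circ u_bXQ_a:\ XQ_a\to Q_bY .
$$

**Proposition 2.** *The map $\alpha\mapsto\alpha^\flat$ is a bijection onto $\mathcal A(XQ_a,Q_bY)$. It carries vertical and horizontal composition to (1) and (2).*

*Proof.* The map is transposition along $\bar J_b\dashv J_b$, followed by transposition along $J_a\dashv\bar J_a$. It is therefore bijective, and $\alpha$ is recovered from $s=\alpha^\flat$ by the usual formula

$$
\alpha=\mu_b\bar J_bYJ_a\circ\bar J_bsJ_a\circ\bar J_bXJ_a\delta_a .
$$

Thus $|\alpha|=m_bYQ_a\circ Q_bsQ_a\circ Q_bX\Delta_a$. By (F5) and (F8),

$$
|\alpha|\circ u_bXQ_a=sQ_a\circ X\Delta_a,
\qquad
Q_bY\varepsilon_a\circ|\alpha|=m_bY\circ Q_bs. \tag{3}
$$

Let $t=\beta^\flat$ and $s'=\alpha'^{\,\flat}$ be as in (1) and (2). The interchange law in $\mathcal K$ gives

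$$
|\beta\circ\alpha|=|\beta|\circ|\alpha|,
\qquad
|\alpha'\alpha|=Q_cY'|\alpha|\circ|\alpha'|XQ_a .
$$

Substitute these into the definition of $\flat$ and apply (3):

$$
(\beta\circ\alpha)^\flat=(m_bZ\circ Q_bt)\circ(sQ_a\circ X\Delta_a)=t\bullet s,
$$

$$
(\alpha'\alpha)^\flat=Q_cY'(m_bY\circ Q_bs)\circ(s'Q_b\circ X'\Delta_b)XQ_a=s'\times s. \qquad ∎
$$

Passing to idempotent completions, we may identify the 2-cells $F\to G$ of $\mathcal E$ with the 2-cells $RF\to RG$ of the strict 2-category $\mathrm{Kar}(\mathcal K)$. This identification respects both compositions. Hence $\mathcal E$ satisfies every axiom of a strict 2-category, except possibly the existence of a unit 1-cell at $B$. The unit at $A$ is $[1]$.

## 5. Proof of the Theorem

**Items 1–3.** By definition, $\mathcal E(A,A)$ is the idempotent completion of $\mathcal A$. Let $I$ be the inclusion. Take $J=[1]:B\to A$ and $\bar J=[1]:A\to B$. Their composite $J\bar J$ is $[Q]=I(Q)$, and $R$ sends them to the functors of the same names.

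**The unit at $B$.** The components $(m\circ\Delta)X$ of $\mu\circ\delta$ are invertible. So $\mu$ has the section $\sigma=\delta\circ(\mu\circ\delta)^{-1}$ in $\mathcal K$. Put

$$
1_B=(\bar JJ,\ \sigma\circ\mu).
$$

In $\mathrm{Kar}(\mathcal K)$, the 2-cell $\mu$ defines an isomorphism $\theta:R(1_B)\to\mathrm{Id}_{\mathcal B}$ with inverse $\sigma$. Take $\theta F:1_BF\to F$ and $G\theta:G1_B\to G$ as unit constraints. They are invertible, and natural by interchange. The associators are identities, so the only coherence axiom is the tautology $(G\theta)F=G(\theta F)$. Thus $\mathcal E$ is a bicategory.

**Items 4 and 5.** Put

$$
e=u,\qquad d=\theta^{-1}\circ\mu,\qquad e'=\delta\circ\theta,\qquad d'=\varepsilon .
$$

In each triangle identity, and in $Jd\bar J$ and $Je'\bar J$, the inserted unit constraint cancels the factor $\theta^{\pm1}$. What remains is the corresponding identity of Proposition 1. For example, $J\theta\circ Jd\circ eJ=J\mu\circ uJ=J$.

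In cases (a) and (b), multiplication by $\lambda$ commutes with all compositions, and $\delta=\lambda\sigma$. Hence

$$
d\circ e'=\sigma\circ\mu\circ\delta\circ\mu=\lambda(\sigma\circ\mu)=\lambda\,\mathrm{id}_{1_B}.
$$

**Item 6.** Formulas (1) and (2) are bilinear. Each space of 2-cells of $\mathcal E$ is a direct summand of a hom-space of $\mathcal A$, so finite-dimensionality is also inherited.

**Item 7.** The functor $X\mapsto[X]$, $g\mapsto(\bar J_bgJ_a)^\flat=u_bg\varepsilon_a$, is additive. So $[X_1\oplus X_2]$ is a direct sum of $[X_1]$ and $[X_2]$, say with injections $i_k$ and projections $\pi_k$. Then $\big([X_1\oplus X_2],\ \sum_k i_k\circ p_k\circ\pi_k\big)$ is a direct sum of the $([X_k],p_k)$.

**Isomorphism invariance.** Let $\phi:Q\to Q'$ be an isomorphism of Frobenius algebras, and use primes for the constructions made from $Q'$. The rule $f\mapsto\phi Y\circ f\circ\phi^{-1}X$ is an equivariant isomorphism $\mathcal B\to\mathcal B'$. Use it to identify $\mathcal K$ with $\mathcal K'$. Then $\bar J=\bar J'$, and the maps $\phi X$ form an invertible 2-cell $J\to J'$. This gives isomorphisms $R[X]\to R'[X]$.

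Conjugating idempotents and 2-cells by these isomorphisms gives isomorphisms of categories $\Phi:\mathcal E(a,b)\to\mathcal E'(a,b)$, together with natural isomorphisms $\kappa_F:RF\to R'\Phi F$. Equip $\Phi$ with the constraints

$$
\kappa_{GF}\circ(\kappa_G\kappa_F)^{-1}:\ \Phi G\,\Phi F\to\Phi(GF),
\qquad
\kappa_{1_B}\circ\theta^{-1}\circ\theta':\ 1'_B\to\Phi 1_B,
$$

and with the identity as unit constraint at $A$.

In each pseudofunctor axiom the intermediate $\kappa$'s cancel. Both sides of the associativity axiom equal $\kappa_{HGF}\circ(\kappa_H\kappa_G\kappa_F)^{-1}$. Both sides of the left and right unit axioms at $B$ equal $\theta'(\Phi F)$ and $(\Phi G)\theta'$ respectively. So $\Phi$ is a pseudofunctor that is bijective on objects, 1-cells and 2-cells, that is, an isomorphism of bicategories. ∎

## 6. Complements

Nothing in this section is needed for the Theorem.

### Algebras without units

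The left half of the table in §3 mentions neither $u$ nor $\varepsilon$. So (F1)–(F4) alone give $Q=J\bar J$, $m=J\mu\bar J$ and $\Delta=J\delta\bar J$ in a strict 2-category. If also $m\circ\Delta=\mathrm{id}$, then $\mu\circ\delta=\mathrm{id}$, and we have split a condensation monad in the sense of [GJ].

In this setting there is no copairing $\Delta\circ u$ and no free–forgetful adjunction. The construction thus uses strictly less than the Eilenberg–Moore argument.

### The exact hypothesis

Apart from the clause about $\lambda$, the hypothesis was used only to find a section of $\mu$. Call $Q$ *separable* if $m$ has a section that is a $Q$-bimodule map. This is the condition under which monads are split in [DR].

**Proposition 3.** *For any Frobenius algebra, $\mathcal E$, with its given compositions and identity associators, can be made a bicategory if and only if $Q$ is separable. In that case all conclusions of the Theorem hold.*

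*Proof.* A right $Q$-linear map $h:Q\to QQ$ satisfies $h=Qm\circ(h\circ u)Q$. So for any $f:QX\to QY$ satisfying (L),

$$
hY\circ f=QmY\circ QQf\circ(h\circ u)QX=Qf\circ hX. \tag{4}
$$

Let $n$ be a bimodule section of $m$. Then $nX$ satisfies (L), and it satisfies (C) by (4) with $h=\Delta$. By (4) with $h=n$, the components $\sigma_{\bar X}=nX$ are natural. They form an equivariant section of $\mu$, and §5 applies. (When $m\circ\Delta$ is invertible, we keep the section chosen there.)

Conversely, let $U=([X],p)$ be a unit at $B$, with constraints $r:JU\to J$ and $l:U\bar J\to\bar J$. Coherence gives $r\bar J=Jl$. So in $\mathcal A$ we have

$$
\pi=r\bar J=Jl:\ QXQ\to Q,
\qquad
\iota=r^{-1}\bar J=Jl^{-1}:\ Q\to QXQ,
\qquad
\pi\circ\iota=Q .
$$

By interchange with $\mu$, morphisms of the form $J\alpha$ are left $Q$-linear, and those of the form $\alpha\bar J$ are right $Q$-linear. Thus $\pi$ and $\iota$ are bimodule maps. So is $\rho=(\pi\circ QXu)Q:QXQ\to QQ$, and right linearity of $\pi$ gives $m\circ\rho=\pi$. Hence $\rho\circ\iota$ is a bimodule section of $m$. ∎

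Separability is strictly weaker than Müger's hypotheses. The matrix algebra $M_p(\mathbb F_p)$ with its trace form is separable, but has $m\circ\Delta=0$.
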